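# Conformal welding and harmonic functions for all centered skip-free walks in the quadrant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang expressed the discrete harmonic functions of a centered quadrant walk with small positive jumps through a conformal welding, assuming finite variance and three technical conditions. We remove all four assumptions. We also show that the welding map generates the unique positive harmonic function, which proves a conjecture of Hoang, Raschel and Tarrago. Under finite variance alone, we obtain locally uniform scaling limits with their exact normalization, and a sharp Liouville theorem.

## 1. Introduction

Let $(S_k)$ be a random walk on $\mathbb Z^2$ with increment $\xi=(\xi_1,\xi_2)$ of law $p$. A *step* is a point of the support of $p$. Write $\mathbf 1=(1,1)$, and read inequalities between vectors coordinatewise. Our only standing hypothesis is:

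**(H)** $\xi\le\mathbf 1$, $\ \mathbb E|\xi|<\infty$, $\ \mathbb E\xi=0$, and the steps generate the group $\mathbb Z^2$.

Let $Q=\{1,2,\dots\}^2$, let $\tau$ be the exit time from $Q$, and let $\mathbb D$ be the open unit disc. A function $h:\mathbb Z^2\to\mathbb R$ is *harmonic* if it vanishes off $Q$ and $h(z)=\mathbb E h(z+\xi)$ on $Q$. This expectation is a finite sum. Put
$$P(x,y)=\mathbb E\,x^{1-\xi_1}y^{1-\xi_2}=\sum q_{ij}x^iy^j,\qquad K=P-xy,\qquad H=\sum_{i,j\ge1}h(i,j)x^{i-1}y^{j-1}.$$
For $z=(i,j)\in Q$, the coefficient of $x^iy^j$ in $KH$ is $\mathbb Eh(z+\xi)-h(z)$. So $h$ is harmonic if and only if
$$KH=F(x)-G(y)\tag{1}$$
for some formal series $F,G$.

Put $\sigma_{ij}=\mathbb E\xi_i\xi_j$. When the variance is finite, put $\sigma_i=\sqrt{\sigma_{ii}}$, $\theta=\arccos(-\sigma_{12}/\sigma_1\sigma_2)\in(0,\pi)$ and $\kappa=\pi/\theta>1$.

### Known results

* For nearest-neighbour walks, Raschel [Ra] expressed the positive harmonic function by a conformal map.
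* Hoang, Raschel and Tarrago [HRT] treated walks with finite variance and the symmetry $p_{k,\ell}=p_{\ell,k}$. From the Cohen–Boxma curve $\{K=0,\ |x|=|y|\le1\}$ of [CB], they built harmonic functions $h_1,h_2,\dots$ whose formal series give all harmonic functions. Their scaling limits are in the sense of Laplace transforms. Their Conjecture 1 says that $h_1$ is the unique positive harmonic function, up to a factor.
* Hoang [Ho, Theorems 2 and 3] replaced symmetry by three conditions. The projections of the curve must be simple and oppositely oriented (K1), they must have no cusp (K2), and the welding homeomorphism must have a derivative of power growth (K3). Condition (K1) fails for some nearest-neighbour walks.
* For general cones, and under irreducibility assumptions, uniqueness of the positive harmonic function is known when $\mathbb E\tau=\infty$ [IR], or under tail conditions such as a moment of order at least $\max(3,1+\kappa)$ [DRTW]. See [BMS] for bounded steps in orthants. Denisov and Wachtel [DW] find the asymptotics of this function when $\mathbb E|\xi|^\kappa$ and $\mathbb E|\xi|^2\log(1+|\xi|)$ are finite. These four papers do not require $\xi\le\mathbf 1$.

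### New results

**Theorem A.** *Assume only (H).*

1. *There is a positive harmonic function $h$ with $h(\mathbf 1)=1$, and every nonnegative harmonic function is a multiple of it. Its series $H$ converges in $\mathbb D^2$, and $KH=\psi_1(x)-\psi_2(y)$, where*
$$\psi_1(x)=P(x,0)H(x,0)-\tfrac12q_{00},\qquad \psi_2(y)=\tfrac12q_{00}-P(0,y)H(0,y).\tag{2}$$

2. *The iterates of the map $(P_y,P_x)$ started at $(0,0)$ converge to a point $(a,b)\in[0,1)^2$. The two coordinate projections map*
$$\Gamma=\Big\{K(x,y)=0,\ \ \frac{|x-a|}{1-a}=\frac{|y-b|}{1-b}\le1\Big\}$$
*injectively onto Jordan curves, bounding domains $D_1,D_2$. Glue $\overline{D_1}$ to $\overline{D_2}$ along $\Gamma$, delete the point $(1,1)$, and call the result $\Sigma$. Then $(\psi_1,\psi_2)$ is a homeomorphism $\Sigma\to\mathbb C$, conformal on $D_1$ and $D_2$. This property determines the pair up to a common affine map.*

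3. *Let $\Pi_n(\zeta)=(\zeta-\psi_1(0))^{\lceil n/2\rceil}(\zeta-\psi_2(0))^{\lfloor n/2\rfloor}$. Then*
$$H_n=\frac{\Pi_n(\psi_1(x))-\Pi_n(\psi_2(y))}{K(x,y)}$$
*is holomorphic in all of $\mathbb D^2$ and generates a harmonic function $h_n$, with $h_1=h$. The map $\sum_{n\ge1}a_nt^n\mapsto\sum a_nh_n$ is an isomorphism from $t\,\mathbb R[[t]]$ onto the space of harmonic functions.*

4. *The harmonic functions of growth at most $e^{o(|z|)}$ are exactly those generated by $(\Phi(\psi_1(x))-\Phi(\psi_2(y)))/K$, with $\Phi$ entire and real on $\mathbb R$.*

When the variance is finite, let $\theta(R)$ be the angle computed from the truncated moments $\sigma_{ij}(R)=\mathbb E[\xi_i\xi_j;|\xi|\le R]$. It lies in $(0,\pi)$ for $R\ge R_0$, say. Put
$$A(N)=\exp\int_{R_0}^N\frac{\pi}{\theta(R)}\frac{dR}{R}=N^{\kappa+o(1)},\qquad u_n(z)=\operatorname{Im}\Big(\frac{z_1}{\sigma_1}+e^{i\theta}\frac{z_2}{\sigma_2}\Big)^{n\kappa}.$$

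**Theorem B.** *Assume (H) and $\mathbb E|\xi|^2<\infty$.*

1. *For each $n\ge1$ there is $c_n>0$ such that $h_n(\lfloor Nz\rfloor)/A(N)^n\to c_nu_n(z)$ as $N\to\infty$, locally uniformly on $[0,\infty)^2$. The Laplace transforms converge too.*
2. *The harmonic functions of polynomial growth are exactly the finite linear combinations of the $h_n$. For $d\ge0$, those that are $O(|z|^{d+\varepsilon})$ for every $\varepsilon>0$ form a space of dimension $\lfloor d\theta/\pi\rfloor$.*

For symmetric walks, finite-dimensionality is stated in the introduction of [HRT].

**Corollary C.** *Under the hypotheses of [HRT] or of [Ho], the functions $h_n$ defined there are nonzero multiples of ours. In particular, Conjecture 1 of [HRT] is true.*

The factor $A(N)$ cannot in general be replaced by a power of $N$; see Section 7.

The main new device is to center the Cohen–Boxma curve at a critical point of $K$ instead of at the origin. Below, $c$ and $C$ denote positive constants that may change from line to line.

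## 2. The positive harmonic function

We first record two consequences of (H).

The origin is interior to the convex hull of the steps. Hence every step has a negative multiple that is a sum of steps, and so every vector of $\mathbb Z^2$ is a sum of steps.

Also, $\xi_1+\xi_2$ is centered and not identically zero, so one of $(1,1),(1,0),(0,1)$ is a step. Each coordinate equals $1$ for some step. Repeating the first step, and then if needed a step raising the other coordinate, gives:

**(R)** For every $z$, the walk from $\mathbf 1$ can reach a point $\ge z$ before $\tau$.

**Lemma 1.** *A nonnegative harmonic function $h$ satisfies $h(z)\le e^{o(|z|)}$ and is nondecreasing in each coordinate. If $h\ne0$, then $h>0$ on $Q$.*

Under a communication hypothesis this follows from [IR]. We give a direct proof.

*Proof.* Fix $\mathbf e\in\{(1,0),(0,1)\}$ and a word $\gamma$ of $m$ steps with sum $\mathbf e$. Let $\mu$ be its empirical distribution. For $0<\delta<1$, the law $p'=(1-\delta)p+\delta\mu$ has mean $\delta\mathbf e/m$, and $\sum p'^2/p\le e^{C\delta^2}$. Take $k=\lceil nm/\delta\rceil$. The law of large numbers for $p'$ and Cauchy–Schwarz give
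$$\mathbb P_0(|S_k-n\mathbf e|\le\delta n)\ge\tfrac12e^{-C\delta^2k}$$
for large $n$. The remaining displacement can be made with probability at least $e^{-C\delta n}$.

So there are $n$ and $R$ such that, from every $z\ge R\mathbf 1$, the walk hits $z+n\mathbf e$ before $\tau$ with probability at least $e^{-C\delta n}$. Here $C$ does not depend on $\delta$. Optional stopping gives $h(z+n\mathbf e)\le e^{C\delta n}h(z)$. Hence $h(z)\le C_\delta e^{C\delta|z|}$ for $z\ge R\mathbf 1$. If $z_1<R$ and $z_2\ge2R$, take a step $v$ with $v_1<0$ and use $h(z)\le p_v^{-R}h(z-Rv)$. The other boundary strip is symmetric. This proves the growth bound.

Next, split the first $Nm$ steps into $N$ blocks, and let $B_N$ count the blocks equal to $\gamma$. This variable is binomial with parameters $N$ and $p(\gamma)$. Deleting one such block from a path in $Q$ started at $z$ gives a path in $Q$ started at $z+\mathbf e$, with the same endpoint. Therefore
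$$\mathbb E_z[B_Nh(S_{Nm});\tau>Nm]\le Np(\gamma)h(z+\mathbf e).$$
The event $B_N<(1-\delta)Np(\gamma)$ has exponentially small probability. Also $h(S_{Nm})\le e^{o(N)}$, because $\xi\le\mathbf 1$. So the left side is at least $(1-\delta)Np(\gamma)(h(z)-o(1))$, and $h(z)\le h(z+\mathbf e)$. Positivity now follows from (R). ∎

**Existence.** Let $f_n(z)$ be the probability of reaching a point $\ge n\mathbf 1$ from $z$ before $\tau$. It is monotone and superharmonic on $Q$, and harmonic at the points not $\ge n\mathbf 1$. By (R), $0<f_n(z)\le C_zf_n(\mathbf 1)$ on $Q$. Any subsequential limit of $f_n/f_n(\mathbf 1)$ is a positive harmonic function.

**Uniqueness.** As in [BMS], we deduce uniqueness from a boundary Harnack inequality. Since the variance may be infinite, each coordinate needs its own scale. Extend functions to $\mathbb R^2$ by $h(z)=h(\lfloor z\rfloor)$.

For $\lambda\in[0,1]^2$ let
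$$\Lambda(\lambda)=\mathbb Ee^{\lambda\cdot\xi}-1=\mathbb E\chi(\lambda\cdot\xi),\qquad\chi(u)=e^u-1-u,$$
and let $\Lambda_i$ be its restriction to the $i$-th axis. For $u\le2$ we have $\chi(u)\asymp\min(u^2,|u|)$ and $u(e^u-1)+u^2e^u\le C\chi(u)$. Two linearly independent steps give $\Lambda(\lambda)\ge c|\lambda|^2$, and $\xi\le\mathbf 1$ gives $|\lambda_i\xi_i|\le|\lambda\cdot\xi|+|\lambda|$. With convexity, these facts imply
$$\Lambda_i(\lambda_i)+\mathbb E[(\lambda_i\xi_i)^2e^{\lambda\cdot\xi}]\le C\Lambda(\lambda),\qquad\Lambda\le\lambda\cdot\nabla\Lambda\le C\Lambda.\tag{3}$$
They also give $\Lambda_i(2s)\le C_0\Lambda_i(s)$ for $s\le1/2$, with a fixed $C_0\ge2$.

For small $\delta>0$ define the vector $w(\delta)$ by $\Lambda_i(1/w_i(\delta))=\delta$. The last inequality and convexity give
$$2w(\delta)\le w(\delta/C_0)\le C_0w(\delta).\tag{4}$$

**Lemma 2.** *There are $M,C,\delta_0$ such that $h(z+w(\delta))\le Ch(z)$ for every nonnegative harmonic $h$, every $\delta\le\delta_0$ and every $z\ge Mw(\delta)$.*

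*Proof.* Write $w=w(\delta)$, and let $\lambda$ maximize $\lambda_1\lambda_2$ on the convex set $\{\Lambda\le\delta\}$. By (3) and convexity, $\lambda_iw_i\le C$. The set contains $(1/(2w_1),1/(2w_2))$, so in fact $\lambda_iw_i\asymp1$. Moreover $\Lambda(\lambda)=\delta$, and Lagrange's condition reads $\lambda_1\partial_1\Lambda=\lambda_2\partial_2\Lambda$.

Under the tilted law $e^{\lambda\cdot v}p_v/(1+\delta)$, each $\lambda_i\xi_i$ therefore has mean in $[\delta/4,C\delta]$ and variance at most $C\delta$. Let $k=\lceil L/\delta\rceil$ with $L\ge1$. By Kolmogorov's inequality, with tilted probability at least $1/2$, both $\lambda_i(S_j-z)_i$ stay within $C\sqrt L$ of their means for all $j\le k$.

Fix $L$ large, and then $M$ large. On this event $\tau>k$ and $S_k\ge z+w$, and the density of the tilted law is at most $e^{CL}$. Hence $h(z)\ge\frac12e^{-CL}h(z+w)$. ∎

Put $w^\ell=Mw(\delta_0C_0^{-\ell})$. Starting from $z\ge w^\ell$, add $C_0w^\ell,C_0w^{\ell+1},\dots$ in turn. By Lemma 2 and (4), each addition multiplies $h$ by a bounded factor. Thus
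$$h(z+Jw^\ell)\le CJ^Ch(z)\qquad(z\ge w^\ell,\ J\ge1).\tag{5}$$
Let $\nu_\ell$ be the first time $k$ at which $S_k\ge w^\ell$.

**Lemma 3.** *Start at $z\in Q$ and put $T=\nu_{\ell+1}\wedge\tau$. Let $J\ge1$ be minimal with $S_k\le z+Jw^\ell$ for all $k\le T$. Then $T<\infty$ almost surely, and each moment of $J$ is bounded uniformly in $z$ and $\ell$.*

*Proof.* By (4), choose $\delta$ such that $w=w(\delta)$ satisfies $4w^{\ell+1}\le w\le Cw^\ell$. Let $U$ be an independent time with $\mathbb P(U\ge k)=(1+\delta)^{-k}$. Let $X$ be the $i$-th coordinate of the walk from $0$.

The process $e^{X_k/w_i}(1+\delta)^{-k}$ is a martingale, and $X$ has no upward overshoot. So $X$ hits $n\ge0$ by time $U$ with probability $e^{-n/w_i}$. By lack of memory,
$$\mathbb P(X_U=n)=\mathbb P(X\text{ hits }n\text{ by time }U)\,\mathbb P(X_U=0)\qquad(n\in\mathbb Z).$$
Summing over $n\ge0$ gives $\mathbb P(X_U=0)\le1/w_i$. Hence every atom of $X_U$ is at most $1/w_i$.

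So from any starting point, with probability at least $1/2$, neither coordinate of $S_U$ lies in the corresponding interval $[1,w_i^{\ell+1}]$. In that case $T\le U$. Repeating with independent copies of $U$ gives $T<\infty$ and $\mathbb P(J>n^2)\le2^{-n}+2ne^{-cn}$. ∎

*Proof of Theorem A(1).* Let $h$ be positive and harmonic. Monotonicity, (5) and Lemma 3 justify optional stopping:
$$h(z)=\mathbb E_z[h(S_{\nu_\ell});\nu_\ell<\tau]\qquad(z\in Q,\ \ell\ge1).\tag{6}$$
Let $\mathbb P^h$ be the Doob transform. For $z\ge w^\ell$,
$$\mathbb E_z^hS_{\nu_{\ell+1}}\le z+w^\ell\,\mathbb E_z[J\cdot CJ^C]\le z+Cw^\ell.$$
Fix $z\ge w^0$. Summing over scales gives $\mathbb E^h_zS_{\nu_\ell}\le z+Cw^\ell$. So $\mathbb P_z^h(S_{\nu_\ell}\le Cw^\ell)\ge1/2$ for all $\ell$ with $w^\ell\ge z$. For these $\ell$, (5) and (6) yield
$$\mathbb P_z(\nu_\ell<\tau)\,h(w^\ell)\le h(z)\le C\,\mathbb P_z(\nu_\ell<\tau)\,h(w^\ell).$$

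Consequently, for any two positive harmonic functions $g$ and $h$, we have $\sup g/h\le C\inf g/h$ on $\{z\ge w^0\}$. Let $c_*$ be this infimum. By (6), $g-c_*h\ge0$ on $Q$. If this function were nonzero, it would be positive by Lemma 1. Its ratio to $h$ would then have a positive infimum on $\{z\ge w^0\}$, contradicting the choice of $c_*$. So $g=c_*h$.

Lemma 1 gives the convergence of $H$. Setting $x=0$ or $y=0$ in (1) gives $KH=\psi_1-\psi_2$. ∎

Note that $\psi_1$ and $-\psi_2$ are nonconstant and have nonnegative coefficients.

## 3. A normal form

Call a law *reduced* if:

* $\xi\le\mathbf 1$ and $\mathbb E\xi\ge0$;
* the steps generate $\mathbb Z^2$, and each coordinate takes a negative value;
* $q_{00}>0$ and $q_{10}=q_{01}=0$.

The following change of variables is modelled on the Harris–Sevastyanov transformation of branching processes.

**Lemma 4.** *The point $(a,b)\in[0,1)^2$ of Theorem A(2) exists. Moreover,*
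$$\widetilde K(x,y):=\frac{K(a+(1-a)x,\ b+(1-b)y)}{(1-a)(1-b)}$$
*is the kernel $\widetilde P-xy$ of a reduced law satisfying (H).*

*Proof.* We have $\sigma_{ii}\in(0,\infty]$ and $\sigma_{12}\in[-1,\infty]$. Choose $\alpha,\beta>0$ with $\alpha\sigma_{11}+\beta\sigma_{12}>0$ and $\alpha\sigma_{12}+\beta\sigma_{22}>0$. Any choice works if $\sigma_{12}\ge0$. Otherwise a choice exists because $\sigma_{12}^2<\sigma_{11}\sigma_{22}$. By Fatou's lemma,
$$\liminf_{\varepsilon\downarrow0}\frac{1-P_y(1-\varepsilon\alpha,1-\varepsilon\beta)}{\varepsilon}\ge\alpha(1+\sigma_{12})+\beta\sigma_{22}>\alpha.$$
The analogous limit for $P_x$ exceeds $\beta$. So the increasing map $(P_y,P_x)$ sends some point of $(0,1)^2$ below itself. Its iterates from the origin therefore increase to a fixed point $(a,b)\in[0,1)^2$. At that point $\nabla K=0$.

Thus $\widetilde P=\widetilde K+xy$ has no linear terms. Its coefficients $\tilde q_{ij}$ of degree at least $2$ are those of
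$$\frac{P(a+(1-a)x,\ b+(1-b)y)}{(1-a)(1-b)},$$
so they are nonnegative. Also $\widetilde P(1,1)=1$ and $\nabla\widetilde P(1,1)=(1,1)$, so $\sum_{i+j\ge2}(i+j)\tilde q_{ij}=2$.

Since $\xi_1+\xi_2$ takes a negative value, $P$ has a term of degree at least $3$, and so does $\widetilde P$. Hence $\tilde q_{00}=1-\sum_{i+j\ge2}\tilde q_{ij}>0$.

It remains to show that the new steps generate $\mathbb Z^2$. This is clear if $a=b=0$. Otherwise, since $(1,1)$ is a new step, it suffices to find two new steps differing by a unit vector.

* If $a,b>0$, expanding a term of $P$ of degree at least $3$ provides them.
* If $a>0=b$, then $P_x(a,0)=0$, so $q_{i0}=0$ for $i\ge1$. Hence $q_{ij}>0$ for some $i\ge2$, $j\ge1$. Then $\tilde q_{ij}$ and $\tilde q_{i-1,j}$ are positive.

The remaining case is symmetric. ∎

The substitution in Lemma 4 preserves holomorphy in $\mathbb D^2$, nonnegativity of coefficients, and the form (1). By Theorem A(1), it turns $(\psi_1,\psi_2)$ into the corresponding pair of the reduced walk, up to a common real affine map. So it suffices to prove Theorem A(2) for reduced laws, for which $a=b=0$.

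## 4. The welding

### 4.1 The curve

In this subsection the law is reduced but need not be centered, and $\Gamma=\{K=0,\ |x|=|y|\le1\}$.

**Lemma 5.** *The following statements hold, as do those with the variables exchanged.*

1. *For $|x|\le1$, at most one $y$ satisfies $K(x,y)=0$ and $|y|\le|x|$.*
2. *$\Gamma$ is a Jordan curve through $(1,1)$. Away from that point it lies in $\mathbb D^2$ and has a real-analytic parametrization. Its projections are injective, are oppositely oriented, and bound domains $D_1,D_2$ containing $0$.*
3. *If $x\in D_1$, then $K(x,\cdot)$ has no root with $|y|\le|x|$. If $x\in\mathbb D\setminus\overline{D_1}$, it has a root with $|y|<|x|$.*

*Proof.* The series $P_x$ and $P_y$ have no constant term. Together with Jensen's inequality, this gives
$$P_x(r,r)\le r,\quad P_y(r,r)\le r\quad(0\le r\le1),\qquad P(r,r)>r^2\quad(0<r<1).\tag{7}$$
The only zero of $K$ with $|x|=|y|=1$ is $(1,1)$, since at such a zero $x^{\xi_1}y^{\xi_2}=1$ almost surely.

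(1) Suppose $y_0\ne y_1$ are two such roots, and put $y_t=(1-t)y_0+ty_1$. Then $x=\int_0^1P_y(x,y_t)\,dt$. We have $|y_t|<|x|$ for $0<t<1$, and $P_y(|x|,\cdot)$ is strictly increasing. So $|x|<P_y(|x|,|x|)\le|x|$, a contradiction.

(2) Write $(x,y)=(\eta s,\eta/s)$ with $|s|=1$ and $|\eta|\le1$. Then $P=q_{00}+\eta^2R_s(\eta)$, where $R_s$ is a power series bounded by $1-q_{00}$. The equation $K=0$ becomes $\eta^2=q_{00}/(1-R_s(\eta))$, whose right side has positive real part. Replacing $(\eta,s)$ by $(-\eta,-s)$ if necessary, we may take $\operatorname{Re}\eta>0$. The equation is then
$$\eta=\phi_s(\eta):=\sqrt{q_{00}/(1-R_s(\eta))}.$$

The map $\phi_s$ sends $\overline{\mathbb D}$ continuously into its right half, so it has a fixed point. By Schwarz's lemma it has at most one fixed point in $\mathbb D$, and $|\phi_s'|<1$ there. A fixed point on the unit circle forces $\eta=s=1$. For $s=1$, a fixed point in $\mathbb D$ would be real by symmetry, and positive, contradicting (7).

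So the fixed point $\eta(s)$ is unique, and hence continuous in $s$. It is real-analytic for $s\ne1$ by the implicit function theorem. The map $s\mapsto(\eta(s)s,\eta(s)/s)$ is a bijection from the circle onto $\Gamma$. Its components are injective by part 1. They wind $+1$ and $-1$ times around $0$, because $\operatorname{Re}\eta>0$.

(3) For $x\in\overline{\mathbb D}\setminus\partial D_1$, the number of roots with $|y|<|x|$ is the winding number of $t\mapsto K(x,|x|e^{it})$. It is locally constant in $x$, and it is $0$ at $x=0$.

For $|x|=1$ and $x\ne1$ it is $1$, because $K=-xy(1-P/(xy))$ and the last factor has positive real part when $|y|=1$. Finally, every point of $\mathbb D\setminus\overline{D_1}$ can be joined to the unit circle without meeting $\overline{D_1}$. ∎

### 4.2 Injectivity

For the rest of Section 4, the law is reduced and centered. Let $W=\mathbb D\sqcup\mathbb D$. Let $\psi:W\to\mathbb C$ equal $\psi_1$ on the first disc and $\psi_2$ on the second.

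**Lemma 6.** *The map $\psi$ is injective on $D_1\sqcup D_2$.*

*Proof.* For $0<r<1$, consider the law with generating function $P^r=P(rx,ry)/P(r,r)$. By (7) it is reduced, with strictly positive drift in both coordinates. As $(1,1)$ is a step, this walk survives forever with positive probability. The function
$$h^r(z)=\mathbb P^r_z(\tau=\infty)/\mathbb P^r_{\mathbf 1}(\tau=\infty)$$
is bounded, monotone and harmonic for it. Define $\psi_i^r$ from $P^r$ and $h^r$ as in (2).

The series $(1-x)H^r(x,0)$ has nonnegative summable coefficients. So $(1-x)\psi_1^r(x)$ is continuous on $\overline{\mathbb D}$ and nonzero at $1$. The same holds for $(1-y)\psi_2^r(y)$.

Take $\zeta$ outside the null set $\psi_1^r(\partial D_1^r\setminus\{1\})$. The curves $\partial D^r_1$ and $\partial D^r_2$ are oppositely oriented. By the argument principle, the total number of solutions of $\psi^r=\zeta$ in $D_1^r\sqcup D_2^r$ is therefore the winding number along $\Gamma^r$ of
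$$\frac{(1-x)(\psi_1^r(x)-\zeta)}{(1-y)(\psi_2^r(y)-\zeta)}.$$
Away from $(1,1)$ we have $\psi_1^r(x)=\psi_2^r(y)$ on $\Gamma^r$. There the quotient equals $(1-x)/(1-y)$, whose argument lies in $(-\pi,\pi)$. So the winding number is at most $1$. Since $\psi^r$ is an open map, it is injective on $D_1^r\sqcup D_2^r$.

Now let $r\to1$. We have $h^r(z)\le q_{00}^{-n}$ for $z\le n\mathbf 1$, so $h^r\to h$ pointwise by Theorem A(1). Hence the Taylor coefficients of $\psi_i^r$ converge to those of $\psi_i$.

The kernels $K^r$ converge to $K$ uniformly on $\overline{\mathbb D}^2$. By Lemma 5(3), each compact subset of $D_i$ thus lies in $D_i^r$ for $r$ near $1$. Univalent maps with bounded value and derivative at $0$ form a normal family. So $\psi_i^r\to\psi_i$ locally uniformly on $D_i$. If $\psi$ took a value twice on $D_1\sqcup D_2$, then by Hurwitz's theorem so would $\psi^r$ for $r$ near $1$. ∎

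Call $x$ in the first disc and $y$ in the second *neighbours* if $K(x,y)=0$. Neighbours have the same image under $\psi$.

**Lemma 7.** *Any two points in a fibre of $\psi:W\to\mathbb C$ are joined by a finite chain of neighbours. Moreover, $\psi$ induces a homeomorphism of $\Sigma$ onto $\Omega:=\psi(W)$, and $\Omega$ is simply connected.*

*Proof.* For $\rho<1$, every fibre has at most $N_\rho$ points of modulus at most $\rho$, for some finite $N_\rho$. By Lemma 5(3), every point is therefore joined to $\overline{D_1}\sqcup\overline{D_2}$ by a finite chain of decreasing moduli.

Let $Z=\psi_1(\partial D_1\setminus\{1\})=\psi_2(\partial D_2\setminus\{1\})$, a null set. Over $\zeta\notin Z$ all these chains end at the same point, by Lemma 6. So two points of modulus at most $\rho$ in such a fibre are joined by a chain of length at most $2N_\rho$, with all moduli at most $\rho$. Since $\psi$ is open, any pair of points in any fibre is a limit of such pairs. A convergent subsequence of the chains proves the first claim.

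Now take two distinct points of $\overline{D_1}\sqcup\overline{D_2}$ in one fibre. Join them by a chain $z_0,\dots,z_n$ without repetitions. By Lemma 5(1), no interior point of the chain has maximal modulus. Say $z_0$ does. By Lemma 5, $z_0$ has no neighbour of strictly smaller modulus, so $|z_1|=|z_0|$. Hence $n=1$, and the two points are glued in $\Sigma$.

Thus $\psi:\Sigma\to\Omega$ is a continuous bijection. The space $\Sigma$ is a topological sphere minus a point, so invariance of domain completes the proof. ∎

### 4.3 Surjectivity

We use Goluzin's distortion theorem [Du, Ch. 4]. It says that if $g(z)=z+O(1)$ is univalent in $|z|>1$, then
$$|g(z)-g(z')|\ge(1-|z|^{-2})|z-z'|\qquad\text{whenever }|z|=|z'|>1.$$
Let $f$ be univalent in $\mathbb D$ and real on $(-1,1)$, with $f'(0)>0$. Applying the theorem to $g(z)=f'(0)/(f(1/z)-f(0))$ at the points $\pm1/\beta$ gives
$$\min\{f(\beta)-f(0),\ f(0)-f(-\beta)\}\le\frac{\beta f'(0)}{1-\beta^2}\qquad(0<\beta<1).\tag{8}$$

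By symmetry, $x_0=-\eta(-1)$ lies in $(-1,0)$, and $(x_0,x_0)\in\Gamma$. Put $\zeta_0=\psi_1(x_0)=\psi_2(x_0)\in\mathbb R$. For $|x_0|<\rho<1$, let $\Omega_\rho$ be the connected open set $\psi_1(\rho\mathbb D)\cup\psi_2(\rho\mathbb D)$ together with the bounded components of its complement. It is a bounded simply connected domain, symmetric about $\mathbb R$. It lies in $\Omega$ because $\Omega$ is simply connected.

**Lemma 8.** *For $\rho$ near $1$, the domain $\Omega_\rho$ contains the disc about $\zeta_0$ of radius*
$$c(1-\rho)\min\{\psi_1(\rho^2)-\zeta_0,\ \zeta_0-\psi_2(\rho^2)\}.$$

*Proof.* Let $f:\mathbb D\to\Omega_\rho$ be conformal, with $f(0)=\zeta_0$ and $f'(0)>0$. It maps $(-1,1)$ increasingly onto $\Omega_\rho\cap\mathbb R$. The maps $f^{-1}\circ\psi_i:\rho\mathbb D\to\mathbb D$ vanish at $x_0$. By the Schwarz–Pick lemma, $|f^{-1}(\psi_i(\rho^2))|\le\beta:=1-c(1-\rho)$.

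By (8), the minimum in the statement is at most $Cf'(0)/(1-\rho)$. Koebe's one-quarter theorem finishes the proof. ∎

*Proof of Theorem A(2).* By monotonicity of $h$, the series $(1-x)P(x,0)H(x,0)$ and $(1-y)P(0,y)H(0,y)$ have nonnegative coefficients. If both have infinite sum at $1$, Lemma 8 gives $\Omega=\mathbb C$.

Otherwise, say the first has finite sum. Then $(1-x)\psi_1(x)$ has a nonzero limit as $x\to1$ in $\mathbb D$, so $\psi_1\to\infty$ there. Hence $\psi_2(y)\to\infty$ as $y\to1$ along $\partial D_2$.

The function $1/(\psi_2-\psi_1(0))$ is bounded on $D_2$, since $\psi_2(D_2)$ misses the open set $\psi_1(D_1)$. It is continuous on $\overline{D_2}\setminus\{1\}$, and its boundary values tend to $0$ at $1$. Transferring it to the disc by Carathéodory's theorem and using the Poisson formula, we see that it also tends to $0$ at $1$ from inside. So $\psi:\Sigma\to\mathbb C$ is proper, and again $\Omega=\mathbb C$.

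Any other welding has the form $E\circ\psi$, where $E$ is a homeomorphism of $\mathbb C$ that is holomorphic off $Z$. The curve $Z$ is smooth except at isolated points. By Morera's theorem and removal of singularities, $E$ is entire, and hence affine. ∎

## 5. All harmonic functions

We return to a general law satisfying (H).

*Proof of Theorem A(4).* If $\Phi$ is entire, then
$$\frac{\Phi(\psi_1)-\Phi(\psi_2)}{K}=H\cdot\frac{\Phi(\psi_1)-\Phi(\psi_2)}{\psi_1-\psi_2}\tag{9}$$
is holomorphic in $\mathbb D^2$ and satisfies (1). Holomorphy in $\mathbb D^2$ is equivalent to growth at most $e^{o(|z|)}$ of the coefficients.

Conversely, a harmonic function of that growth gives $F,G$ holomorphic in $\mathbb D$, with $F(x)=G(y)$ whenever $K(x,y)=0$. Pass to the reduced variables of Lemma 4. By Lemma 7, the pair $(F,G)$ is constant on the fibres of $\psi$. Since $\psi$ is onto $\mathbb C$, there is a function $\Phi:\mathbb C\to\mathbb C$ with $F=\Phi\circ\psi_1$ and $G=\Phi\circ\psi_2$.

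Each point of $\mathbb C$ is the image of a point near which $\psi$ is a finite branched covering. So $\Phi$ is continuous there and holomorphic in a punctured neighbourhood. Hence $\Phi$ is entire. By the identity theorem, the two identities hold on all of $\mathbb D$ in the original variables, and $\Phi$ is real on $\mathbb R$. ∎

*Proof of Theorem A(3).* Holomorphy of $H_n$ follows from (9). The series $KH_n$ has order at least $\lfloor n/2\rfloor$ at the origin, so $\sum a_nh_n(z)$ is a finite sum for each $z$.

Let $\mathcal R$ be the $\Pi_2$-adic completion of $\mathbb R[\zeta]$. Its elements are written uniquely as $\Phi=\sum_{n\ge0}a_n\Pi_n$. We must show that $\Phi\mapsto(\Phi(\psi_1)-\Phi(\psi_2))/K$ maps $\mathcal R$ onto the solutions of (1), with kernel the constants. Note that
$$\psi_1(0)=-\psi_2(0)=\tfrac12q_{00},\qquad\psi_1'(0)=q_{10}+q_{00}h(2,1),\qquad-\psi_2'(0)=q_{01}+q_{00}h(1,2).$$

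Suppose $q_{00}>0$. Then $\psi_1(0)\ne\psi_2(0)$, and both derivatives are nonzero. By the Chinese remainder theorem, $\Phi\mapsto(\Phi(\psi_1),\Phi(\psi_2))$ is a bijection $\mathcal R\to\mathbb R[[x]]\times\mathbb R[[y]]$. The claim follows.

Suppose $q_{00}=0$. Then $\mathcal R=\mathbb R[[\zeta]]$, and by symmetry we may assume $q_{10}>0$. Given a solution of (1), there is a unique $\Phi$ with $F=\Phi(\psi_1)$. Since $K_x(0,0)\ne0$, the kernel has a formal root $x=X(y)$ with $X(0)=0$. Substituting it gives
$$G=F(X)=\Phi(\psi_1(X))=\Phi(\psi_2).$$
Finally, if $\Phi(\psi_1(x))=\Phi(\psi_2(y))$, then setting $y=0$ shows that $\Phi$ is constant. ∎

## 6. Finite variance: proof of Theorem B

Put $m(N)=h(N\mathbf 1)$ and $g_N(z)=h(Nz)/m(N)$, for real $N\to\infty$.

### Step 1. The scaling limit of $h$

Finite variance gives $w_1(\delta)\asymp w_2(\delta)$. By (5), $g_N(z)\le C(1+|z|)^C$. Being monotone, the $g_N$ are precompact in $L^1_{\rm loc}$. Let $g$ be a limit point.

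For a test function $\varphi$ supported in the open quadrant and for large $N$, harmonicity gives
$$\int g_N(z)\,N^2\,\mathbb E[\varphi(z-\xi/N)-\varphi(z)]\,dz=0.$$
The integrand vanishes outside a fixed bounded set, because $\xi\le\mathbf 1$. The factor multiplying $g_N$ converges uniformly to $\frac12\sum\sigma_{ij}\partial_i\partial_j\varphi$. By Weyl's lemma, $g$ is a smooth solution of $\sum\sigma_{ij}\partial_i\partial_jg=0$. Monotonicity makes the convergence locally uniform in the open quadrant.

For $\varepsilon<R$, optional stopping gives
$$g_N(\varepsilon,R)\le g_N(3R,3R)\,\mathbb P_{\lfloor N(\varepsilon,R)\rfloor}(\text{a coordinate exceeds }2RN\text{ before }\tau).$$
By Donsker's theorem, the upper limit of the right side as $N\to\infty$ tends to $0$ with $\varepsilon$. The same holds at the other axis. So $g$ vanishes continuously on the boundary, and the convergence is locally uniform on $[0,\infty)^2$.

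The map $z\mapsto(z_1/\sigma_1+e^{i\theta}z_2/\sigma_2)^\kappa$ turns $g$ into a nonnegative harmonic function on the upper half-plane with zero boundary values. Such a function is a multiple of the imaginary part. Since $g(\mathbf 1)=1$, we conclude that $g_N\to u_1/u_1(\mathbf 1)$.

### Step 2. The scaling limits of the $h_n$

Let $B(s,t)=\sigma_{11}s^2+2\sigma_{12}st+\sigma_{22}t^2$. Integration by parts shows that the Laplace transform $\hat u_n$ satisfies
$$B\hat u_n=\gamma_n\big[(\sigma_1s)^{-n\kappa}-(-1)^n(\sigma_2t)^{-n\kappa}\big],\qquad\gamma_n=\sigma_1\sigma_2\sin\theta\int_0^\infty v^{n\kappa}e^{-v}\,dv.\tag{10}$$
Also $N^2K(e^{-s/N},e^{-t/N})\to\frac12B(s,t)$. By Step 1 and dominated convergence, for $s,t>0$,
$$\frac{\psi_1(e^{-s/N})-\psi_2(e^{-t/N})}{m(N)}\to c_0\big[(\sigma_1s)^{-\kappa}+(\sigma_2t)^{-\kappa}\big],\qquad c_0=\frac{\gamma_1}{2u_1(\mathbf 1)}.$$
Both $\psi_1$ and $-\psi_2$ are nonnegative here. Taking $t$ large bounds the upper limit of the first term by $c_0(\sigma_1s)^{-\kappa}$, and the second term is bounded symmetrically. Therefore
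$$\frac{\psi_1(e^{-s/N})}{m(N)}\to c_0(\sigma_1s)^{-\kappa},\qquad\frac{-\psi_2(e^{-s/N})}{m(N)}\to c_0(\sigma_2s)^{-\kappa}.\tag{11}$$

The left sides are Laplace transforms of positive measures $\mu_{1,N},\mu_{2,N}$ on $[0,\infty)$. So these measures converge vaguely, and (11) holds locally uniformly in $\operatorname{Re}s>0$.

By (9), the harmonic function attached to $\Phi=\zeta^n$ has generating series $H\sum_{l<n}\psi_1^l\psi_2^{n-1-l}$. Rescaled by $N$ and divided by $m(N)^n$, this function equals
$$\sum_{l=0}^{n-1}(-1)^{n-1-l}\ g_N*\big(\mu_{1,N}^{*l}\otimes\mu_{2,N}^{*(n-1-l)}\big).$$
All factors are supported in $[0,\infty)^2$. The $g_N$, extended by zero, converge locally uniformly on $\mathbb R^2$ to a continuous function. Hence these convolutions converge locally uniformly, and their Laplace transforms converge to that of the limit.

By (10) and (11), the limit is $2c_0^nu_n/\gamma_n$. Since $\Pi_n$ is monic of degree $n$ and $m(N)\to\infty$, the function $h_n$ has the same limit.

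### Step 3. The ratio $m(N)/A(N)$ has a positive limit

The argument is in the spirit of the Ahlfors–Warschawski estimates for conformal maps of strips. Put
$$f_1(\omega)=\log\psi_1(\exp(-e^{-\omega})),\qquad f_2(\omega)=\log\big(-\psi_2(\exp(-e^{-\omega}))\big),$$
with the branches that are real on the real axis. By (11), these are holomorphic far enough to the right in every strip $|\operatorname{Im}\omega|\le\beta<\pi/2$. As $\rho\to+\infty$,
$$f_i(\rho+\omega)-\log m(e^\rho)\to\kappa\omega+\log(c_0\sigma_i^{-\kappa}),\tag{12}$$
locally uniformly in $|\operatorname{Im}\omega|<\pi/2$. Hence $f_i'\to\kappa$ and $f_i''\to0$ in each such strip, and $f_1(\rho)-f_2(\rho)$ converges.

Let $\varepsilon(R)=\mathbb E[|\xi|^2\min(|\xi|/R,R/|\xi|)]$. Then $\varepsilon(R)\to0$ and
$$\int_0^\infty\varepsilon(R)\,\frac{dR}R=2\,\mathbb E|\xi|^2<\infty.$$
Let $B_R$ be the quadratic form with coefficients $\sigma_{ij}(R)$. Splitting the expectation at $|\xi|=R$ gives, for bounded $s,t$ with positive real parts,
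$$R^2\,\mathbb E\chi\big((s\xi_1+t\xi_2)/R\big)=\tfrac12B_R(s,t)+O(\varepsilon(R)).\tag{13}$$
The left side vanishes exactly when $K(e^{-s/R},e^{-t/R})=0$.

Let $R$ be large, and let $s$ lie in a small fixed disc about $s_0=e^{-i\theta/2}$. By Rouché's theorem, the left side of (13) has a unique zero $t_R(s)$ near $(\sigma_1/\sigma_2)e^{i\theta/2}$. This zero is holomorphic in $s$, and
$$\frac{t_R(s)}s=\sqrt{\frac{\sigma_{11}(R)}{\sigma_{22}(R)}}\;e^{i\theta(R)}+O(\varepsilon(R)).$$
By Cauchy's estimate, the derivative of $t_R(s)/s$ at $s_0$ is $O(\varepsilon(R))$. Also $t_{R'}(s_0)/R'=t_R(s_0R/R')/R$ for $R'$ near $R$. So $v(\rho)=-\log t_{e^\rho}(s_0)$ is smooth and converges as $\rho\to\infty$, with
$$v'(\rho)=O(\varepsilon(e^\rho)),\qquad\operatorname{Im}v(\rho)=\tfrac\theta2-\theta(e^\rho)+O(\varepsilon(e^\rho)).\tag{14}$$

Since $\psi_1(x)=\psi_2(y)$ on $K=0$, the difference $f_1(\rho+i\theta/2)-f_2(\rho+v(\rho))$ is an odd multiple of $i\pi$. By (12), its imaginary part tends to $\kappa\theta=\pi$. So for large $\rho$,
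$$f_1(\rho+i\theta/2)-f_2(\rho+v(\rho))=i\pi.\tag{15}$$

Write $U\equiv V$ if the improper integral $\int^\infty(U-V)\,d\rho$ converges. Taylor's formula gives
$$f_2(\rho+v)-f_2(\rho)-vf_2'(\rho)=\int_0^1(1-r)\,v^2f_2''(\rho+rv)\,dr.$$
Moreover,
$$v^2f_2''(\rho+rv)=\frac{d}{d\rho}\big[v^2f_2'(\rho+rv)\big]+O(|v'|).$$
The bracket converges as $\rho\to\infty$, uniformly in $r$, and $v'$ is integrable by (14). Thus $f_2(\rho+v)-f_2(\rho)\equiv vf_2'(\rho)$. In the same way, $f_1(\rho+i\theta/2)-f_1(\rho)\equiv\frac{i\theta}2f_1'(\rho)$.

Taking imaginary parts in (15) and using (14), we obtain
$$\pi\equiv\tfrac\theta2(f_1'-f_2')+\theta(e^\rho)f_2'\equiv\theta(e^\rho)f_2'.$$
The $\sigma_{ij}(R)$ have bounded variation and converge to a positive definite matrix. So $1/\theta(e^\rho)$ has bounded variation near infinity. By Abel's test, $f_2'\equiv\pi/\theta(e^\rho)$.

In other words, $f_2(\rho)-\log A(e^\rho)$ converges. By (12), so does $\log m(N)-\log A(N)$. With Step 2, this proves Theorem B(1).

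### Step 4. The Liouville theorem

A harmonic function of polynomial growth comes from an entire function $\Phi$, by Theorem A(4). Its series $F$ and $G$ are $O((1-\rho)^{-C})$ on $\rho\mathbb D$, and this bound persists in the reduced variables. By the maximum principle, $|\Phi|\le C(1-\rho)^{-C}$ on $\Omega_\rho$.

By Lemma 8, (11) and Step 3, $\Omega_\rho$ contains a disc about $\zeta_0$ of radius $(1-\rho)^{1-\kappa+o(1)}$. Since $\kappa>1$, the function $\Phi$ has polynomial growth, so it is a polynomial.

By Theorem B(1), a finite combination of the $h_k$ with top index $n$ has maximum modulus $N^{n\kappa+o(1)}$ on $\{|z|\le N\}$. Theorem B(2) follows. ∎

## 7. The conjecture, and sharpness

*Proof of Corollary C.* The hypotheses of either paper imply (H) and finite variance. We use the following facts about the domains $\mathcal S_1^+,\mathcal S_2^+$ and the maps $\hat\psi_1,\hat\psi_2$ constructed there; see [Ho, Sections 2–3].

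* The $\hat\psi_i$ map the Jordan domains $\mathcal S_i^+$ conformally onto the two sides of a smooth unbounded curve, and send $1$ to $\infty$.
* The other boundary points lie in $\mathbb D$, and boundary points $x,y$ with $\hat\psi_1(x)=\hat\psi_2(y)$ satisfy $K(x,y)=0$.
* $\mathcal S_i^+$ is symmetric about $\mathbb R$ and has a corner of angle $\theta_i\in(0,\pi)$ at $1$, with $\theta_1+\theta_2=2\theta$.

In [HRT] the curve is the imaginary axis, $\hat\psi_2=-\hat\psi_1$, and $\theta_1=\theta_2=\theta$.

The two maps $\psi_i\circ\hat\psi_i^{-1}$ agree on the curve. By Morera's theorem, they form an entire function $E$. In the coordinate $\omega$ of Step 3, the part of $\overline{\mathcal S_i^+}$ near $1$ satisfies $|\operatorname{Im}\omega|\le\theta_i/2+o(1)$. By (12), $E(\zeta)\to\infty$ as $\zeta\to\infty$. So $E$ is a nonconstant polynomial.

Since $\kappa\theta_i/2<\pi$, (12) also gives $|\operatorname{Im}f_i|<\pi$ on these parts. Hence $\psi_2=-e^{f_2}$ takes no large positive value on $\overline{\mathcal S_2^+}\setminus\{1\}$. The map $\psi_1=e^{f_1}$ takes each such value at most once on $\overline{\mathcal S_1^+}\setminus\{1\}$, because $\operatorname{Re}f_1'>0$ makes $f_1$ injective on a half-strip.

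So $E$ has degree $1$. The two pairs therefore differ by a common affine map, and such a map multiplies each $H_n$ by a nonzero constant. Theorem A(1) now gives the conjecture. ∎

**The normalization is sharp.** By Theorem B, a pure power of $N$ is a correct normalization if and only if
$$\int^\infty\Big(\frac1{\theta(R)}-\frac1\theta\Big)\frac{dR}R$$
converges. Since $|\theta(R)-\theta|\le C\,\mathbb E[|\xi|^2;|\xi|>R]$, this holds whenever $\mathbb E|\xi|^2\log(1+|\xi|)<\infty$, however large $\kappa$ is.

It can fail under finite variance. Mix the lazy simple walk with a centered law on the diagonal, so that $p_{-k,-k}\sim ck^{-3}(\log k)^{-2}$. For large $R$ we have $\sigma_{ij}(R)=\sigma_{ij}-\mu(R)$ for all $i,j$, where $\mu(R)\sim c/\log R$. Since $\sigma_{12}<\sigma_{11}=\sigma_{22}$, we get $\theta-\theta(R)\sim c'/\log R$ with $c'>0$. Hence
$$A(N)=N^\kappa(\log N)^{\beta+o(1)}\qquad\text{for some }\beta>0.$$
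This walk is symmetric and has finite variance. So the pure-power normalizations stated in the arXiv versions of [HRT] and [Ho] need an additional hypothesis, and the convergence of the integral above is the exact one. A slowly varying correction in a related example appears in [DW].

## References

[BMS] A. Bouaziz, S. Mustapha, M. Sifi, *Discrete harmonic functions on an orthant in $\mathbb Z^d$*, Electron. Commun. Probab. 20 (2015).

[CB] J. W. Cohen, O. J. Boxma, *Boundary Value Problems in Queueing System Analysis*, North-Holland, 1983.

[DRTW] J. Duraj, K. Raschel, P. Tarrago, V. Wachtel, *Martin boundary of random walks in convex cones*, arXiv:2003.03647.

[Du] P. L. Duren, *Univalent Functions*, Springer, 1983.

[DW] D. Denisov, V. Wachtel, *Random walks in cones revisited*, arXiv:2112.10244.

[Ho] V. H. Hoang, *Discrete harmonic functions for non-symmetric Laplace operators in the quarter plane*, arXiv:2201.09985.

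[HRT] V. H. Hoang, K. Raschel, P. Tarrago, *Constructing discrete harmonic functions in wedges*, arXiv:2012.08947.

[IR] I. Ignatiouk-Robert, *Harmonic functions of random walks in a semigroup via ladder heights*, arXiv:1803.05682.

[Ra] K. Raschel, *Random walks in the quarter plane, discrete harmonic functions and conformal mappings*, arXiv:1301.5716.
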